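# Scarf's bound in n dimensions: an exact solution for nonnegative partial correlations, and inapproximability in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest value of $\mathbb E(w^TX-q)_+$ over nonnegative random vectors $X\in\mathbb R^n$ with given mean and covariance. Scarf solved the case $n=1$. Guo, Qiu, Wang, Wang and Zhang solved $n=2$ and asked how to use the full covariance matrix in higher dimensions.

We solve the problem for every $n$ when the partial correlations are nonnegative. For positive weights we give a closed formula, a worst-case law with $n+1$ atoms, and an $n$-dimensional version of Scarf's ordering rule. For arbitrary weights we prove that the standard second-order cone bound is exact, and we show that this property characterizes our class in a precise sense. If only the ordinary correlations are assumed positive, it is NP-hard to tell whether the worst-case shortage is almost none or almost all of the expected demand, even when feasibility is certified.

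## 1. The problem and previous results

Vector and matrix inequalities are entrywise, and $v_\pm=\max(\pm v,0)$. Let $\mu>0$, let $C$ be positive definite, and put $K=C^{-1}$. Let $\mathcal F(\mu,C)$ be the set of laws on $\mathbb R^n_+$ with mean $\mu$ and covariance $C$. Define

$$V(w,q)=\sup_{\mathcal F(\mu,C)}\mathbb E(w^TX-q)_+,\qquad S=\mathbf 1^TX,\qquad V(q)=V(\mathbf 1,q).$$

The function $V(w,q)$ determines the worst-case expectation of any maximum of two affine functions. The pooled newsvendor problem with critical ratio $\eta\in(0,1)$ is

$$\min_{q\ge0}\;V(q)+(1-\eta)q. \tag{1}$$

**Exact results.** Scarf [20] solved $n=1$. Without the constraint $X\ge0$, Popescu's projection theorem [18] reduces every dimension to one. With that constraint, Guo et al. [10] found a six-case formula for $n=2$. For larger $n$ they obtained an upper bound by splitting the coordinates into pairs, and posed the better use of the covariance matrix as an open question. Tail bounds under permutation-symmetric moments are studied in [19].

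Exact completely positive formulations are known [17]. With blocks of order $n+1$ they are semidefinite programs for $n\le3$, but in general they are not tractable. Variants that relax the covariance equalities to inequalities are studied in [4, 7, 21]. For uncorrelated demands, Foussoul and Goyal [9] obtain approximation guarantees in a more general inventory model, with constants that depend on the coefficients of variation.

**The standard upper bound.** Put

$$\bar{\mathcal Z}=\big\{(p,y):\ 0\le p\le1,\ \ 0\le y\le\mu,\ \ (y-p\mu)^TK(y-p\mu)\le p(1-p)\big\},$$

$$\bar V(w,q)=\max_{(p,y)\in\bar{\mathcal Z}}\ (w^Ty-qp). \tag{2}$$

Then $V\le\bar V$. The set $\bar{\mathcal Z}$ is a box intersected with an ellipsoid, so $\bar V$ is the infimal convolution of the mean–support bound and the mean–covariance bound. This is the construction of Chen and Sim [5] and of Natarajan, Sim and Uichanco [16].

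**Hardness.** Exact moment bounds on the orthant are NP-hard to compute [3], and testing complete positivity is NP-hard [8]. These results do not rule out good approximations when the moments are known to be feasible.

## 2. New results

Call $C$ **attractive** if $K_{ij}\le0$ for all $i\ne j$. Equivalently, all partial correlations are nonnegative. The class has nonempty interior and contains:

- all diagonal matrices;
- all one-factor matrices $D+ff^T$ with $D$ positive diagonal and $f\ge0$, including nonnegative equicorrelation with unequal variances;
- all autoregressive matrices $(\sigma_i\sigma_j\theta^{|i-j|})$ with $\sigma_i>0$ and $0\le\theta<1$.

These are the covariance matrices of totally positive Gaussian laws [13], and they are used as a model for asset returns [1]. We impose the condition only on $C$. The laws in $\mathcal F(\mu,C)$ are otherwise unrestricted.

### 2.1 The closed form

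Positive weights can be absorbed by rescaling the coordinates, so take $w=\mathbf 1$. For $F\subseteq\{1,\dots,n\}$, let $C^F$ be $(K_{FF})^{-1}$ padded with zeros.

**Pivoting procedure.** Start with $F=\{1,\dots,n\}$ and $\nu=\mu$. For $j=1,\dots,n$:

1. Choose $i\in F$ minimizing $\nu_i/(C^F\mathbf 1)_i$, and call the minimum $t_j$.
2. Set $b_j=C^Fe_i/\sqrt{C^F_{ii}}$, $\ s_j=\mathbf 1^Tb_j$ and $m_j=t_js_j^2$.
3. Replace $\nu$ by $\nu-t_js_jb_j$, and remove $i$ from $F$.

This is a pivoted Cholesky factorization and takes $O(n^3)$ operations. For diagonal $C$ it sorts the coordinates by the ratio of mean to variance, and $m_j,s_j$ are their means and standard deviations.

For $0\le k\le n$ put

$$\rho_k=\sum_{j\le k}\frac{m_j^2}{s_j^2},\qquad r_k=\sum_{j>k}m_j,\qquad \tau_k=\Big(\sum_{j>k}s_j^2\Big)^{1/2}.$$

Set $t_0=0$, $t_{n+1}=\infty$, $q_0=\infty$, $q_{n+1}=0$, and

$$q_k=r_k-\frac{t_k\tau_k^2}{2}+\frac{1+\rho_k}{2t_k}\qquad(1\le k\le n).$$

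**Theorem 1.** *Let $C$ be attractive. Then $q_1\ge\dots\ge q_n>0$, and the following hold.*

*(a) If $q>0$ and $q_{k+1}\le q\le q_k$, then*

$$\boxed{\,V(q)=\mathbf 1^T\mu-q+\frac{q-r_k+\sqrt{(q-r_k)^2+(1+\rho_k)\tau_k^2}}{2(1+\rho_k)}\,}\tag{3}$$

*The supremum is attained by an explicit law with $n+1$ atoms.*

*(b) Let $\kappa=(1-\eta)/\eta$. If $\kappa\ge\mu^TK\mu$, then $q^*=0$ solves (1). Otherwise, choose $k<n$ with $t_k\tau_k\le\sqrt{\kappa-\rho_k}\le t_{k+1}\tau_k$. Then (1) is solved by*

$$q^*=r_k+\frac{\tau_k\,(1+2\rho_k-\kappa)}{2\sqrt{\kappa-\rho_k}}.$$

For $n=1$ this is Scarf's theorem. For $n=2$ with nonnegative correlation, the regimes $k=0,1,2$ are Condition 6, Condition 2 or its mirror image, and Condition 1 of [10].

The gain over the pooling and pairing bounds of [10] is unbounded. Take $n$ uncorrelated demands with means $1$ and variances $n,\dots,n,n^3$, and let $q=n/2$. By (3), the worst-case expected sales $\mathbb E\min(S,q)$ equal $q\rho_n/(1+\rho_n)\sim n/4$. Scarf's bound applied to $S$ certifies sales of at most $1/2$. Every pairing certifies at most $1$, since each pair guarantees at most a fraction $2/n$ of its stock.

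### 2.2 Arbitrary weights, and a converse

Call $C$ **exact** if, for every $\mu>0$, the set $\mathcal F(\mu,C)$ is nonempty and $V(w,q)=\bar V(w,q)$ for all $w\in\mathbb R^n$ and $q\in\mathbb R$.

**Theorem 2.** *(a) Every attractive matrix is exact. (b) If $C\oplus[1]$ is exact, then $C$ is attractive.*

Thus the attractive matrices form the largest class of exact matrices that is closed under appending an uncorrelated coordinate.

For the next statement, $\mathrm{CVaR}_p$ denotes the mean of the upper $p$-tail. A set $D\subseteq\mathbb R^n_+$ is *down-closed* if $0\le x'\le x\in D$ implies $x'\in D$.

**Corollary.** *Let $C$ be attractive.*

*(a) For all $w\in\mathbb R^n$ and $0<p<1$,*

$$\sup_{\mathcal F(\mu,C)}\mathrm{CVaR}_p(w^TX)=\max\Big\{w^Tx:\ 0\le x\le\frac\mu p,\ \ (x-\mu)^TK(x-\mu)\le\frac{1-p}p\Big\}.$$

*(b) For every nonempty, closed, convex, down-closed $D\subseteq\mathbb R^n_+$,*

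$$\sup_{\mathcal F(\mu,C)}\mathbb P(X\in D)=\Big(1+\min_{x\in D}\,(\mu-x)^TK(\mu-x)\Big)^{-1}.$$

### 2.3 General covariance matrices

A matrix is *completely positive* if it is a finite sum of matrices $dd^T$ with $d\ge0$. If $C$ is completely positive, then $\mathcal F(\mu,C)$ is nonempty for every $\mu>0$, by Lemma 1 below.

**Theorem 3.** *From a 3-CNF formula $\varphi$ and a rational $\varepsilon\in(0,\frac12)$, one can compute in polynomial time a rational instance $(\mu,C)$ with these properties:*

- *The dimension $n$ depends only on $\varphi$, and $1\le\mathbf 1^T\mu\le1+\varepsilon$.*
- *$C$ is positive definite, has positive entries, and comes with an explicit completely positive decomposition.*
- *If $\varphi$ is unsatisfiable, then $V(1)\le\varepsilon$.*
- *If $\varphi$ is satisfiable, then $V(q)\ge1-\varepsilon q$ for all $q\ge0$.*

For $q\ge0$ we trivially have $0\le V(q)\le\mathbb ES$. Theorem 3 says that the two ends of this range are NP-hard to tell apart. Taking $\varepsilon$ exponentially small shows that approximating $V$ within a factor $2^n$ is NP-hard.

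The optimal cost in (1) always lies in $[(1-\eta)\mathbb ES,\ \mathbb ES]$, so ordering nothing is within a factor $1/(1-\eta)$ of optimal. For $\varepsilon\le1-\eta$, the optimal cost is at most $1-\eta+\varepsilon$ in the unsatisfiable case and at least $1$ in the satisfiable case. Hence, unless P = NP, no polynomial-time algorithm approximates that cost within any constant factor below $1/(1-\eta)$.

## 3. Three lemmas

**Lemma 1.** *If $R$ is completely positive and $x>0$, there is a finitely supported random vector $N\ge-x$ with mean $0$ and covariance $R$.*

*Proof.* Write $R=\sum_l d_ld_l^T$ with $d_l\ge0$. Let $\zeta_l$ be independent, with mean zero and values in $\{-\delta,1/\delta\}$. Each has variance $1$. Take $N=\sum_l\zeta_ld_l$ with $\delta$ small. ∎

**Lemma 2.** *Suppose that $C=BB^T$, where $B\ge0$ has columns $b_1,\dots,b_n$. Let $u>0$, $v=Bu$ and $\rho=|u|^2$, and suppose that $x=\mu-v\ge0$. Put $\gamma=1/(1+\sqrt{1+\rho})$. Then the following law belongs to $\mathcal F(\mu,C)$:*

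$$X=\begin{cases}x&\text{with probability }\dfrac1{1+\rho},\\[2mm] x+\sqrt{1+\rho}\,\Big(\dfrac{b_j}{u_j}+\gamma v\Big)&\text{with probability }\dfrac{u_j^2}{1+\rho}\quad(1\le j\le n).\end{cases}\tag{4}$$

*Proof.* All atoms are nonnegative. We have $1+\gamma\rho=\sqrt{1+\rho}$, and hence $2\gamma+\gamma^2\rho=1$. The first identity gives $\mathbb E(X-x)=v$. The second gives

$$\mathbb E(X-x)(X-x)^T=\sum_j(b_j+\gamma u_jv)(b_j+\gamma u_jv)^T=C+vv^T.\qquad∎$$

We use two classical facts about attractive matrices.

First, $C^F\ge0$ for every $F$. Indeed, for large $\lambda$ the matrix $I-K_{FF}/\lambda$ is nonnegative with spectrum in $[0,1)$, so the Neumann series applies.

Second, the Schur complement formula gives, for $i\in F$,

$$C^F=bb^T+C^{F\setminus\{i\}},\qquad b=C^Fe_i\big/\sqrt{C^F_{ii}}\ \ge0. \tag{5}$$

Thus every pivot order yields a nonnegative Cholesky factor. The next lemma shows that a nonnegative factorization can be adapted to any given vector.

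**Lemma 3 (sign-preserving factorization).** *Let $C$ be attractive.*

*(a) If $v\ge0$, there is an invertible $B\ge0$ with $C=BB^T$ and $u=B^{-1}v\ge0$. If $v>0$, then $u>0$.*

*(b) For every $v\in\mathbb R^n$, there are a possibly rectangular $B\ge0$ and a vector $u$ with*

$$C=BB^T,\qquad Bu_+=v_+,\qquad Bu_-=v_-,\qquad |u|^2=v^TKv.$$

*Proof.* (a) Choose $i$ minimizing $v_i/\sqrt{C_{ii}}$. Call the minimum $u_1$, and let $b=Ce_i/\sqrt{C_{ii}}$. Coordinate $i$ of $v-u_1b$ is zero. For $j\ne i$, positive definiteness gives $b_j<\sqrt{C_{jj}}$. Hence $v_j-u_1b_j\ge0$, with strict inequality if $v>0$. By (5), we may apply induction to the remaining coordinates. Since $B$ is invertible, we also have $|u|^2=v^TKv$.

(b) We subdivide each edge on which $v$ changes sign, a device familiar from metric-graph free fields [14].

For each pair $e=(i,j)$ with $v_i>0>v_j$ and $K_{ij}<0$, choose $\theta_e\in(0,1)$ with $\theta_ev_i+(1-\theta_e)v_j=0$. Introduce a new variable $x_e$. Let $\hat K$ be the matrix of the positive definite form

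$$x^TKx+\sum_{e=(i,j)}\frac{-K_{ij}}{\theta_e(1-\theta_e)}\big(x_e-\theta_ex_i-(1-\theta_e)x_j\big)^2.$$

The square belonging to $e$ cancels the entry $K_{ij}$, and its other off-diagonal entries are negative. So $\hat C=\hat K^{-1}$ is attractive. Moreover $\hat K_{PQ}=0$, where $P=\{i:v_i>0\}$ and $Q=\{i:v_i<0\}$.

Minimizing the form over the new variables returns $x^TKx$, so the leading $n\times n$ block of $\hat C$ is $C$. The added squares vanish at $\hat v=(v,0)$, so $\hat v^T\hat K\hat v=v^TKv$.

Apply (5) to $\hat C$ at every index outside $P\cup Q$. Since $\hat K_{PQ}=0$, this gives

$$\hat C=B_0B_0^T+\hat C^P+\hat C^Q,\qquad B_0\ge0.$$

By (a), there are nonnegative $B_1,B_2,u',u''$ with

$$\hat C^P=B_1B_1^T,\quad \hat v_+=B_1u',\qquad \hat C^Q=B_2B_2^T,\quad \hat v_-=B_2u'',$$

$$|u'|^2+|u''|^2=\hat v_+^T\hat K\hat v_++\hat v_-^T\hat K\hat v_-=v^TKv.$$

Let $B$ consist of the first $n$ rows of $[B_0\ B_1\ B_2]$, and take $u=(0,u',-u'')$. ∎

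## 4. Proof of Theorem 1

**Step 1: the pivots.** By (5), step $j$ of the procedure decreases $C^F\mathbf 1$ by $s_jb_j$. It therefore leaves the nonnegative vector $\nu-t_jC^F\mathbf 1$ unchanged, which implies $t_{j+1}\ge t_j$. It also sets the pivot coordinate of $\nu$ to zero, and later steps do not change that coordinate. With $B=[b_1\cdots b_n]\ge0$, we obtain

$$0<t_1\le\dots\le t_n,\qquad C=BB^T,\qquad \mu=\sum_jt_js_jb_j.$$

Let $F_k$ be the set remaining after $k$ steps. Then $C^{F_k}=\sum_{j>k}b_jb_j^T$.

**Step 2: a complementary pair.** We follow a monotone path of the kind used in linear complementarity problems with M-matrices [6]. For $t>0$ define

$$u_j(t)=\min(t,t_j)s_j,\qquad v(t)=Bu(t),\qquad x(t)=\mu-v(t),\qquad \rho(t)=|u(t)|^2.$$

Note that $\rho(t)=v(t)^TKv(t)$. If $t_k\le t\le t_{k+1}$, then $x(t)=\sum_{j>k}(t_j-t)s_jb_j$ is nonnegative and supported on $F_k$. Also

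$$\mathbf 1^Tx(t)=r_k-t\tau_k^2,\qquad \rho(t)=\rho_k+t^2\tau_k^2.$$

Put $g(t)=t\mathbf 1-Kv(t)$. Then $g(0+)=0$, and on $(t_k,t_{k+1})$ we have $g'(t)=\mathbf 1-KC^{F_k}\mathbf 1$. The vector $KC^{F_k}\mathbf 1$ equals $1$ on $F_k$. It is nonpositive elsewhere, because $C^{F_k}\ge0$ and the off-diagonal entries of $K$ are nonpositive. Since the sets $F_k$ decrease, integration gives

$$g(t)\ge0,\qquad g(t)^Tx(t)=0. \tag{6}$$

**Step 3: the value.** Define

$$q(t)=\mathbf 1^Tx(t)+\frac{1+\rho(t)}{2t}=r_k-\frac{t\tau_k^2}2+\frac{1+\rho_k}{2t}\qquad(t_k\le t\le t_{k+1}). \tag{7}$$

This function is continuous and strictly decreasing from $\infty$ to $0$, and $q(t_k)=q_k$. We claim that

$$\max_{\mathcal F(\mu,C)}\mathbb E\big(q(t)-S\big)_+=\frac1{2t}. \tag{8}$$

Fix $t$ and drop it from the notation. Let $X$ be feasible, and put $Y=v^TK(X-x)$. Then $\mathbb EY=\operatorname{Var}Y=\rho$. By (6),

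$$t(S-\mathbf 1^Tx)-Y=g^T(X-x)=g^TX\ge0.$$

For $c>0$ we have $(c/2-Y)_+\le(Y-c)^2/(2c)$. Taking $c=1+\rho$ gives

$$(q-S)_+\le\frac1t\Big(\frac{1+\rho}2-Y\Big)_+\le\frac{(Y-1-\rho)^2}{2t(1+\rho)}.$$

The right side has expectation $1/(2t)$.

Conversely, the law (4) puts mass $1/(1+\rho)$ at $x$, where $q-S=(1+\rho)/(2t)$. It therefore attains this bound, which proves (8).

Put $W=1/(2t)$. By (8), $V(q)=\mathbf 1^T\mu-q+W$. Equation (7) becomes

$$(1+\rho_k)W^2-(q-r_k)W-\tau_k^2/4=0.$$

Its positive root gives (3).

**Step 4: the order quantity.** The cost in (1) equals $\mathbf 1^T\mu+W-\eta q$. By (7), $dq/dW=1+\rho(t)$. So the derivative of the cost with respect to $W$ is $\eta(\kappa-\rho(t))$, which is nondecreasing in $W$.

The function $\rho(t)$ increases from $0$ to $\rho_n=\mu^TK\mu$. If $\kappa\ge\rho_n$, then $q=0$ is optimal. Otherwise the minimum occurs where $\rho(t)=\kappa$, that is, at $t=\sqrt{\kappa-\rho_k}/\tau_k$. Substituting into (7) gives $q^*$. ∎

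## 5. Proof of Theorem 2 and the Corollary

Call $(p,y)$ *realizable* if $p=\mathbb P(A)$ and $y=\mathbb E[X1_A]$ for some feasible $X$ and some event $A$. The event may use auxiliary randomness. Let $\mathcal Z$ be the closure of the set of realizable pairs.

Taking mixtures shows that $\mathcal Z$ is convex. Since $y-p\mu=\operatorname{Cov}(X,1_A)$, the Cauchy–Schwarz inequality gives $\mathcal Z\subseteq\bar{\mathcal Z}$. When feasible laws exist,

$$V(w,q)=\max_{(p,y)\in\mathcal Z}(w^Ty-qp).$$

Compact convex sets are determined by their support functions. Hence $C$ is exact if and only if $\mathcal Z=\bar{\mathcal Z}$ for every $\mu>0$.

### 5.1 Attractive matrices are exact

The pairs with $0<p<1$ and $0<y<\mu$ are dense in $\bar{\mathcal Z}$, because this convex set contains $(\frac12,\frac\mu2)$. We realize each such pair. Set

$$x=\frac yp,\qquad x'=\frac{\mu-y}{1-p},\qquad \lambda=\sqrt{p(1-p)},\qquad v=\lambda(x-x').$$

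Then $y-p\mu=\lambda v$, so $v^TKv\le1$. Take $B$ and $u$ from Lemma 3(b). Put $\alpha=|u_+|^2$ and $\beta=|u_-|^2$, so that $\alpha+\beta\le1$. Let $D_\pm$ be the coordinate projections onto the supports of $u_\pm$.

Take an event $A$ of probability $p$, and define a random vector $\xi\ge0$ as follows.

- Given $A$, let $\xi=u_+/\lambda$ with probability $p$. For each $j$ with $u_j>0$, let $\xi=\alpha e_j/(\lambda u_j)$ with probability $(1-p)u_j^2/\alpha$.
- Given $A^c$, let $\xi=u_-/\lambda$ with probability $1-p$. For each $j$ with $u_j<0$, let $\xi=\beta e_j/(\lambda|u_j|)$ with probability $pu_j^2/\beta$.

If $\alpha=0$ or $\beta=0$, set $\xi=0$ on the corresponding event.

The conditional means of $\xi$ are $u_+/\lambda$ and $u_-/\lambda$. By the law of total covariance,

$$\operatorname{Cov}\xi=uu^T+(\alpha D_+-u_+u_+^T)+(\beta D_--u_-u_-^T).$$

Consequently,

$$I-\operatorname{Cov}\xi=\big[I-(\alpha+\beta)(D_++D_-)\big]+\sum_{u_i>0>u_j}(|u_j|e_i+u_ie_j)(|u_j|e_i+u_ie_j)^T.$$

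The bracket is a nonnegative diagonal matrix, so $I-\operatorname{Cov}\xi$ is completely positive. Hence so is $R=B(I-\operatorname{Cov}\xi)B^T$.

Let $x^0=\min(x,x')>0$. By Lemma 1, choose $N\ge-x^0$ with mean $0$ and covariance $R$, independent of $(A,\xi)$. Then

$$X=x^0+B\xi+N$$

is nonnegative and has covariance $BB^T=C$. Its conditional means on $A$ and $A^c$ are $x^0+v_+/\lambda=x$ and $x^0+v_-/\lambda=x'$. So $X$ has mean $\mu$ and realizes $(p,y)$. ∎

### 5.2 The converse

Suppose that $\tilde C=C\oplus[1]$ is exact but $K_{12}>0$. Give the new coordinate the index $0$.

Let $H$ be the inverse of the block of $K$ on $\{1,2\}$, so that $H_{12}<0$. For small $\varepsilon>0$, define $v$ supported on $\{0,1,2\}$ by

$$(v_1,v_2)^T=\varepsilon H(1,-1)^T,\qquad v_0<0,\qquad v^T\tilde C^{-1}v=1.$$

Then $v_1>0>v_2$. Put $\bar\mu=v_++v_-$.

For $\delta>0$ and the mean $\bar\mu+\delta\mathbf 1$, the pair $(\frac12,\ v_++\frac\delta2\mathbf 1)$ lies in $\bar{\mathcal Z}$, and hence in $\mathcal Z$. The completely positive matrices form a closed convex cone [2], which therefore contains the second-moment matrix of each nonnegative vector $(1_A,1_{A^c},X)$. Passing to limits and letting $\delta\to0$, we obtain a finite decomposition

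$$\begin{pmatrix}\frac12&0&v_+^T\\0&\frac12&v_-^T\\v_+&v_-&\tilde C+\bar\mu\bar\mu^T\end{pmatrix}=\sum_l\begin{pmatrix}\alpha_l\\\beta_l\\x_l\end{pmatrix}\begin{pmatrix}\alpha_l\\\beta_l\\x_l\end{pmatrix}^T,\qquad \alpha_l,\beta_l,x_l\ge0.$$

Put $f_l=x_l-2\alpha_lv_+-2\beta_lv_-$. Expanding gives

$$\sum_lf_lf_l^T=\tilde C-vv^T. \tag{9}$$

We have $\alpha_l\beta_l=0$, $\sum_l\alpha_lx_l=v_+$ and $\sum_l\beta_lx_l=v_-$. So there are three cases:

- If $\alpha_l>0$, then $f_l$ is supported on $\{1\}$.
- If $\beta_l>0$, then $f_l$ is supported on $\{0,2\}$.
- Otherwise, $f_l\ge0$.

In every case $f_{l1}f_{l2}\ge0$, and $f_{l0}f_{lj}\ge0$ for $j\ge3$. The $(0,j)$ entry of (9) vanishes for $j\ge3$. Hence each $f_l$ with $f_{l0}\ne0$ is supported on $\{0,1,2\}$.

Let $R'$ be the sum of $f_lf_l^T$ over those $l$ with $f_{l0}=0$, viewed as an $n\times n$ matrix. Then $R'=C-E$, where $E$ vanishes outside the block $\{1,2\}$ and $E_{12}\ge v_1v_2$. We also write $E$ for this block.

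Let $J=K[e_1\ e_2]H$. Its first two rows form the identity matrix, and $J^TCJ=H$. Thus $H-E=J^TR'J$ is positive semidefinite.

The vector $\tilde C^{-1}v$ lies in the kernel of (9), so it is orthogonal to every $f_l$. Its coordinates $1,\dots,n$ form the vector $\varepsilon J(1,-1)^T$. It follows that $(H-E)(1,-1)^T=0$.

A positive semidefinite $2\times2$ matrix with this kernel vector has a nonnegative off-diagonal entry. Therefore

$$H_{12}\ge E_{12}\ge v_1v_2.$$

As $\varepsilon\to0$ the right side tends to $0$, contradicting $H_{12}<0$. ∎

If $C$ is completely positive, every $\mu>0$ is feasible for $C\oplus[1]$. In that case the failure of exactness is a strict gap $V<\bar V$ on a feasible instance.

### 5.3 The Corollary

(a) We have $\mathrm{CVaR}_p(w^TX)=\max_{\mathbb P(A)=p}\mathbb E[w^TX\mid A]$. Section 5.1 realizes a dense subset of the slice of $\bar{\mathcal Z}$ at each fixed $p$. Substitute $y=px$.

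(b) The upper bound is the Marshall–Olkin inequality [15], which holds for every closed convex set and every law on $\mathbb R^n$ with these moments.

For the lower bound, let $x$ attain the minimum and put $v=\mu-x$. Since $v_+^TKv_-\le0$, we have $v_+^TKv_+\le v^TKv$. So we may replace $x$ by $\min(x,\mu)\in D$.

For $0<\theta<1$, the vector $v_\theta=\mu-\theta x$ is positive. Lemmas 3(a) and 2 give a feasible law with mass $1/(1+v_\theta^TKv_\theta)$ at $\theta x\in D$. Let $\theta\to1$. ∎

## 6. Proof of Theorem 3

We hide a truth assignment from all second moments by writing each variable as the XOR of three bits. This is standard secret sharing, as in [12]. The moments will force the variance of one coordinate to come from rare spikes, unless a satisfying assignment exists.

### 6.1 The instance

Let $\varphi$ have $k$ variables, and put $m=5+3k$. For $z\in\{0,1\}^m$, split $z_6,\dots,z_m$ into triples. Their parities form an assignment $y(z)$. Put $\sigma=z_1+z_2+z_3$.

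Call $z$ **invalid** if $\sigma$ is even, $z_4\ne z_5$, and $y(z)$ violates $\varphi$. Otherwise call it **valid**. For each clause of $\varphi$, this condition involves at most $14$ bits. So validity is expressed by a polynomial-size CNF formula $\psi$ with at most $14$ literals per clause.

The $n$ coordinates of our vectors are named

$$x_0,\qquad h,\qquad a_i,\ \bar a_i\ \ (1\le i\le m),\qquad g_c\ \ (c\text{ a clause of }\psi).$$

Let $\ell_c$ be the sum of the coordinates $a_i$ or $\bar a_i$ corresponding to the literals of $c$. For valid $z$ and $\theta>0$, define the nonnegative point $P_\theta(z)$ by

$$x_0=\theta\,1_{\{\sigma=0\}},\qquad h=1,\qquad a_i=z_i,\qquad \bar a_i=1-z_i,\qquad g_c=\ell_c-1.$$

Define a law $\mathcal D$ of $z$ as follows. The first five bits are uniform among the strings of even parity. Independently, the remaining bits are unbiased and pairwise independent, on a sample space of polynomial size. Distinct nonzero linear forms on $\mathbb F_2^d$, with $d=\lceil\log_2(m+1)\rceil$, provide such bits.

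Every outcome of $\mathcal D$ is valid, since even $\sigma$ forces $z_4=z_5$. Put

$$G=\mathbb E_{\mathcal D}\,P_1(z)P_1(z)^T,\qquad \mu=e_0+\delta\mathbf 1,\qquad C=M^2G+\delta(I+\mathbf 1\mathbf 1^T).$$

Here $M=\lceil4/\varepsilon\rceil$ and $\delta=c_0\varepsilon^4/(nM^2)$, where $c_0\in(0,1)$ is a sufficiently small absolute rational constant. The first two properties in Theorem 3 are immediate.

### 6.2 The satisfiable case

Fix a satisfying assignment. Define a law $\mathcal D'$ by choosing the following independently:

- $(z_1,z_2,z_3)$ uniform with even parity;
- $z_4$ and $z_5$ uniform;
- each remaining triple uniform with the parity prescribed by the assignment.

All outcomes are valid. Under both $\mathcal D$ and $\mathcal D'$, the bits are unbiased and pairwise independent. Under both laws, each $z_i$ with $i\ge4$ remains unbiased given $\sigma=0$. The event $\sigma=0$ has probability $\frac18$ under $\mathcal D$ and $\frac14$ under $\mathcal D'$.

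Every coordinate other than $x_0$ is affine in $z$. Therefore

$$\mathbb E_{\mathcal D'}\,P_{1/2}(z)P_{1/2}(z)^T=G-\tfrac1{16}e_0e_0^T.$$

Hence $R=C-\frac{M^2}{16}e_0e_0^T$ is completely positive.

Let $\Lambda=1+M^2/16\ge1/\varepsilon$. Let $Y\in\{0,\Lambda\}$ have mean $1$, so its variance is $M^2/16$. By Lemma 1, take an independent $N\ge-\delta\mathbf 1$ with mean $0$ and covariance $R$. Then $X=Ye_0+\delta\mathbf 1+N$ is feasible and $S\ge Y$. Thus

$$V(q)\ge\mathbb E(Y-q)_+\ge1-q/\Lambda\ge1-\varepsilon q.$$

### 6.3 The unsatisfiable case

Now every valid $z$ with even $\sigma$ has $z_4=z_5$. Checking $\sigma=0,1,2,3$ shows that every valid $z$ satisfies

$$4\cdot1_{\{\sigma=0\}}+(z_4-z_5)^2\le(\sigma-2)^2. \tag{10}$$

An invalid $z$ violates (10) by at most $1$.

We extend this inequality to the whole orthant. At an arbitrary nonnegative point, put

$$U=a_1+a_2+a_3,\qquad T=(h-U)_+.$$

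Let $\omega$ be the largest of all the numbers $\min(a_i,\bar a_i)$, $|a_i+\bar a_i-h|$ and $|\ell_c-h-g_c|$. We claim that

$$\sqrt{4T^2+(a_4-a_5)^2}\le|U-2h|+37\omega. \tag{11}$$

To prove this, set $z_i=1$ if $a_i\ge\bar a_i$, and $z_i=0$ otherwise. Then $|a_i-hz_i|\le2\omega$. If $z$ violates a clause $c$ of $\psi$, then $\ell_c\le14\omega$, and $g_c\ge0$ forces $h\le15\omega$. So, whether or not $z$ is valid,

$$h\sqrt{4\cdot1_{\{\sigma=0\}}+(z_4-z_5)^2}\le h|\sigma-2|+15\omega.$$

Note that $h1_{\{\sigma=0\}}=(h-h\sigma)_+$. Replacing each $hz_i$ by $a_i$ changes the left side by at most $12\omega+4\omega$ and the right side by at most $6\omega$. This proves (11).

Let $X$ be feasible, and evaluate all these functions at $X$. All implied constants below are absolute. We have

$$\mathbb EXX^T=M^2G+e_0e_0^T+\Delta,\qquad 0\le\Delta_{ij}\le5\delta.$$

The quadratic forms $a_i\bar a_i$, $(a_i+\bar a_i-h)^2$ and $(\ell_c-h-g_c)^2$ vanish at $e_0$ and at every $P_1(z)$. There are fewer than $n$ of them, each has boundedly many terms, and their sum dominates $\omega^2$. Hence $\mathbb E\omega^2=O(n\delta)$.

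The same moment identity gives

$$\mathbb E(U-2h)^2=M^2+O(\delta),\qquad \mathbb E(a_4-a_5)^2=\tfrac12M^2+O(\delta),$$

$$\mathbb E[X_0(h-U)]=\tfrac18M^2+O(\delta),\qquad \mathbb E(X_0-1)^2=\tfrac18M^2+O(\delta).$$

Taking $L^2$ norms in (11) yields

$$\mathbb ET^2\le\tfrac18M^2+O(M\sqrt{n\delta}).$$

Moreover, $\mathbb E[X_0T]\ge\mathbb E[X_0(h-U)]$ and $\mathbb ET\le\mathbb Eh=\delta$. Therefore

$$\mathbb E(X_0-1-T)^2=\mathbb E(X_0-1)^2-2\mathbb E[X_0T]+2\mathbb ET+\mathbb ET^2=O(M\sqrt{n\delta}).$$

Finally,

$$(S-1)_+\le|X_0-1-T|+T+\sum_{i\ne0}X_i.$$

Taking expectations gives

$$V(1)\le O\big(M^{1/2}(n\delta)^{1/4}\big)+n\delta=O(c_0^{1/4}\varepsilon).$$

This is at most $\varepsilon$ when $c_0$ is small enough. The hardness statements of Section 2.3 follow from the NP-completeness of 3-SAT [11]. ∎

## 7. Scope

Theorem 1 does not cover negative correlations, which [10] handles for $n=2$. Theorem 2(b) shows that the attractive class is maximal for the bound (2) in the stated sense. It does not exclude other classes that are tractable by other methods. Theorem 3 rules out an efficient approximation for all covariance matrices unless P = NP, even if all correlations are positive.
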